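\documentclass[11pt]{amsart}

\newtheorem{theorem}{Theorem}
\newtheorem*{fan-lemma}{Fan's Lemma}

\begin{document}

\title{A Short Constructive Proof of Ky Fan's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Prescott and Su, the constructive
form of Ky Fan's lemma for triangulated spheres with a flag of hemispheres.
The positive alternating simplices of all dimensions are made the nodes of
one graph, whose endpoints are the empty simplex and the simplices to be
counted. The parity statement and the search procedure follow together,
and the same graph yields Tucker's lemma.
\end{abstract}

\maketitle

\section{Introduction}

Many applications of the Borsuk--Ulam theorem to graph coloring and fair
division can be carried out combinatorially by means of Tucker's lemma
\cite{tucker}; see the survey \cite{dgmm}. Tucker's lemma is the last
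assertion of the following more precise result.

\begin{fan-lemma}[\cite{fan-52}]
Label the vertices of an iterated barycentric subdivision of the octahedral
$n$-sphere with $\pm1,\dots,\pm m$, so that antipodal vertices always have
opposite labels and adjacent vertices never do. Then the number of
$n$-simplices labelled $k_0,-k_1,\dots,(-1)^nk_n$ with
$0<k_0<\dots<k_n$ is odd. Consequently $m>n$.
\end{fan-lemma}

Fan's proof counts these simplices modulo $2$ but gives no way to find one.
Freund and Todd \cite{freund-todd} found a path-following proof of Tucker's
lemma. Prescott and Su \cite{prescott-su} then found one for Fan's lemma,
valid for every symmetric triangulation that contains a flag of
hemispheres. Their paths lie in a graph with three kinds of nodes and
three conditions for adjacency, which compare the sign of a simplex with
the sign of a hemisphere. The count is completed by showing that no path
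is its own antipode and working modulo $4$.

In this paper we prove the full theorem of Prescott and Su
(Theorem~\ref{fan}) without this apparatus. The idea is to treat a simplex
$\sigma$ and its antipode $-\sigma$ as though they were two more facets of
$\sigma$. With this convention, moving inside a hemisphere and changing
dimension become the same step. The proof then splits into two short
counts: one does not mention the hemispheres, and the other does not
mention the labels. A constructive form of Tucker's lemma
(Theorem~\ref{tucker}) follows from the same counts.

\section{Terminology}

Let $K$ be a triangulation of the unit sphere $S^n$. It is
{\em symmetric} if the antipodal map $x\mapsto-x$ permutes its simplices.
A {\em facet} of a simplex is a face obtained by deleting one vertex. We
include the empty simplex $\emptyset$ in $K$; it is the only facet of a
vertex.

A {\em flag of hemispheres} is a chain $H_0\subset\dots\subset H_n$ of
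subsets of $S^n$, where $H_d$ is a topological $d$-ball,
$H_n\cup-H_n=S^n$, and
\[
\partial H_d=H_d\cap-H_d=H_{d-1}\cup-H_{d-1}\qquad(1\le d\le n).
\]
A symmetric triangulation is {\em aligned with hemispheres} if there is
such a flag consisting of subcomplexes.\footnote{The wording in
\cite{prescott-su} is that $H_d$ lies in the $d$-skeleton, which is
equivalent. Indeed, for $d\ge1$ an open $d$-simplex then misses
$\partial H_d$, so it meets $H_d$ in a relatively closed set that is also
open, by invariance of domain. Hence it lies in $H_d$ or misses $H_d$.
Those that lie in $H_d$ have dense union in $H_d$, since the
$(d-1)$-skeleton contains no $d$-ball.}
We use two properties of the flag. The first holds in any triangulated
ball, and the second holds because $H_d\cap-H_d$ contains no $d$-simplex.
\begin{itemize}
\item[(H1)] For $1\le d\le n$, a $(d-1)$-simplex of $H_d$ is a facet of
exactly one $d$-simplex of $H_d$ if it lies in $\partial H_d$, and of
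exactly two otherwise.
\item[(H2)] For $0\le d\le n$, if $\tau$ is a $d$-simplex of
$H_d\cup-H_d$, then exactly one of $\tau$ and $-\tau$ lies in $H_d$.
\end{itemize}

A labelling of the vertices by nonzero integers is {\em anti-symmetric} if
antipodal vertices have opposite labels. An edge is {\em complementary} if
its ends have opposite labels. A simplex is {\em positive alternating}, or
{\em positive} for short, if its labels can be listed as
\[
k_0,\ -k_1,\ k_2,\ -k_3,\ \dots\qquad\text{with}\quad 0<k_0<k_1<k_2<\cdots.
\]
In particular $\emptyset$ is positive. Reversing all the signs defines a
{\em negative alternating} simplex.

\section{Fan's Lemma}

The following is Theorem 1 of \cite{prescott-su}.

\begin{theorem}\label{fan}
Suppose that a symmetric triangulation $K$ of $S^n$, aligned with
hemispheres, is labelled anti-symmetrically by $\pm1,\dots,\pm m$ without
a complementary edge. Then the number of positive alternating
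$n$-simplices is odd and equals the number of negative alternating ones;
hence $m\ge n+1$. Furthermore, one of each sign can be located by a
constructive procedure.
\end{theorem}

The usual elementary proof of the parity statement is Fan's, by a double
count in a hemisphere and induction on $n$; Grant and Ma \cite{grant-ma}
carry it out for flags. There are also proofs by chain maps
\cite{meunier,hssz}, by degree theory \cite{musin,dgmm}, and by bistellar
moves \cite{kaiser-stehlik}, under various hypotheses on $K$. The
constructive proof of \cite{prescott-su} was specialized by Liu and Zhu
\cite{liu-zhu} for an application to Kneser graphs.

Our plan is to walk from $\emptyset$ to a positive $n$-simplex through
rooms that have two doors each. This language is borrowed from proofs of
Sperner's lemma (see \cite{su}), and the count in Step~1 is a form of the
one underlying Fan's induction.

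\begin{proof}
A {\em room} is a $d$-simplex of $H_d$, for any $d$ with $0\le d\le n$.
The {\em walls} of a room $\sigma$ are
\[
\text{the facets of $\sigma$},\qquad \sigma\text{ itself},
\qquad\text{and}\quad-\sigma.
\]
A {\em door} is a positive wall.

\smallskip
{\em Step 1. Every room has zero or two doors.}
List the vertices of the room $\sigma$ by nondecreasing absolute value of
their labels. Tied labels have the same sign, as $\sigma$ has no
complementary edge. So a face of $\sigma$ is positive exactly when its
signs, in this order, read $+,-,+,\dots$.

If the signs of $\sigma$ alternate, then exactly one of $\sigma$ and
$-\sigma$ is positive. So is exactly one facet: delete the last vertex if
the list begins with $+$, and the first if it begins with $-$.

Otherwise two consecutive vertices $u,v$ have the same sign. The only
possible doors are then the facet omitting $u$ and the facet omitting $v$.
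These have the same sequence of signs, so both are doors or neither is.

\smallskip
{\em Step 2. The empty simplex and each $n$-simplex are walls of exactly
one room. Every other simplex is a wall of zero or two rooms.}
The only room with wall $\emptyset$ is $H_0$, and the claim for
$n$-simplices is (H2). Now let $\tau$ be a $(d-1)$-simplex with
$1\le d\le n$. The rooms with wall $\tau$ are of two kinds: the
$d$-simplices of $H_d$ that contain $\tau$, and whichever of $\tau,-\tau$
lie in $H_{d-1}$. If $\tau$ lies in $\partial H_d=H_{d-1}\cup-H_{d-1}$,
there is one of each kind, by (H1) and (H2). If not, there are zero or two
of the first kind, by (H1), and none of the second.

\smallskip
Let $G$ be the multigraph whose nodes are the positive simplices of $K$,
with one edge for each room that has doors, joining its two doors. By
Step~2, the node $\emptyset$ and the positive $n$-simplices have degree
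$1$, and all other nodes have degree $0$ or $2$. The number of nodes of
odd degree is even, so the number of positive $n$-simplices is odd. Their
antipodes are the negative alternating $n$-simplices, and each uses $n+1$
distinct absolute values, so $m\ge n+1$.

For the procedure, enter the room $H_0$ by the door $\emptyset$. Leave
each room by its other door, and pass into the other room with that door,
as long as there is one. This traces the path of $G$ that begins at
$\emptyset$, so it stops at a positive $n$-simplex. The antipode of that
simplex is negative alternating.
\end{proof}

Each move reads the labels of a single room, and only the current room and
door need be remembered. For an example, label the antipodal pairs of
vertices of an octahedron $\pm1,\pm2,\pm3$, and name the vertices by their
labels. Let $H_0$ be the vertex $-2$, let $H_1$ be the path $-2,3,2$, and
let $H_2$ consist of the four triangles at the vertex $1$. With the rooms
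written over the arrows, the walk is
\begin{align*}
\emptyset&\xrightarrow{\{-2\}}\{2\}\xrightarrow{\{2,3\}}\{3\}
\xrightarrow{\{-2,3\}}\{2,-3\}\\
&\xrightarrow{\{1,2,-3\}}\{1,-3\}\xrightarrow{\{1,-2,-3\}}\{1,-2\}
\xrightarrow{\{1,-2,3\}}\{1,-2,3\}.
\end{align*}

Within one hemisphere our paths are those of Fan's later paper
\cite{fan-67}. Prescott and Su point out two obstacles to joining Fan's
paths across dimensions: a path may branch into both $H_{d+1}$ and
$-H_{d+1}$, or it may stop early at a negative alternating simplex. Their
notions of carrier hemisphere and agreeable simplex serve to overcome
these. Here the first obstacle disappears because $d$-dimensional rooms
are taken from $H_d$ only, and the second because a negative alternating
room $\sigma$ has the door $-\sigma$. A jump to the antipodal simplex
also occurs, at the boundary of the ball, in the algorithm of Freund and
Todd \cite{freund-todd}. Up to antipodes, our walk visits the same rooms
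as the path of Prescott and Su, so the gain is a simpler proof and not a
faster search. In particular, there is now a single starting point, which
is why paths need not be paired with their antipodes.

If complementary edges are allowed, the same walk finds one. The rooms
counted below are the almost-alternating simplices counted in the argument
for Theorem 2 of \cite{prescott-su}.

\begin{theorem}\label{tucker}
Suppose that a symmetric triangulation of $S^n$, aligned with hemispheres,
is labelled anti-symmetrically by $\pm1,\dots,\pm n$. Then an odd number
of rooms have both a complementary edge and a positive facet, and the walk
from $\emptyset$ ends in one of them.
\end{theorem}

\begin{proof}
Step~2 is unchanged, and Step~1 applies to every room without a
complementary edge. In a room with a complementary edge $uv$, a door must
be the facet omitting $u$ or the facet omitting $v$. The labels of these
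facets differ by a single change of sign, so at most one is a door. If
there is a door, add the room to $G$ as a new node joined to that door.
There are too few labels for a positive $n$-simplex. Thus $\emptyset$ and
the new nodes have degree $1$, all other nodes have degree $0$ or $2$, and
both claims follow.
\end{proof}

Since Step~1 applies to any nonempty simplex, the flag serves only to
supply the rooms. If the triangulation in Theorem~\ref{fan} is merely
symmetric, rooms can be obtained from the chains used in homological
proofs of the Borsuk--Ulam theorem \cite{walker,hssz}. Work with chains
modulo $2$, and let $\nu$ be the chain map induced by the antipodal map.
Put $z_{-1}=\emptyset$, and for $d=0,\dots,n$ choose a $d$-chain $h_d$ and
define $z_d$ so that
\[
\partial h_d=z_{d-1},\qquad z_d=h_d+\nu h_d.
\]
This is possible because each $z_{d-1}$ is, inductively, a $\nu$-invariant
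cycle, and the reduced homology of $S^n$ vanishes below dimension $n$.
Take the simplices of $h_0,\dots,h_n$ as rooms. The sum of all their walls
is $\sum_d(z_{d-1}+z_d)=\emptyset+z_n$, so the nodes of odd degree in $G$
are $\emptyset$ and the positive simplices of $z_n$. As $\emptyset$ cannot
be the only such node, the cycle $z_n$ is nonzero, and is therefore the
sum of all the $n$-simplices. Again the number of positive $n$-simplices
is odd, and a walk from $\emptyset$ that never repeats an edge can get
stuck only at one of them.

These rooms do not depend on the labelling, but finding them means solving
linear systems over the whole triangulation, and their existence rests on
homology. We therefore do not claim an answer to Open Problem~2.4 of
\cite{dgmm}, which asks for a direct combinatorial proof for arbitrary
symmetric triangulations.

\end{document}
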